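\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dlog}{d\!\log}

\title[Positivity of denominator vectors via a Jacobian]{Positivity of denominator vectors via a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the positivity of denominator vectors, for all skew-symmetrizable cluster algebras, from the Laurent phenomenon and one Jacobian identity.
\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} have distinguished generators, the \emph{cluster variables}, which come in sets of $n$ called \emph{clusters}. Each cluster variable is a Laurent polynomial in each cluster, and the exponents in its denominator form its \emph{denominator vector}, or \emph{$d$-vector}. Their signs are the subject of the following conjecture.

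\begin{Conjecture}[{\cite[Conjecture 7.4]{FZ4}}]\label{conj}
If a cluster variable $x$ does not belong to the cluster ${\bf x}_{t_0}$, then its $d$-vector $d^{t_0}(x)$ has nonnegative components.
\end{Conjecture}

The first cases to be settled were (i) rank two \cite{FZ}, (ii) finite type \cite{CCS,CP}, (iii) surfaces \cite{FST}, and (iv) acyclic skew-symmetric initial seeds \cite{CK}. Cao and Li proved the skew-symmetric case in \cite{CL1}, using the expansion formulas of Lee and Schiffler \cite{LS}, and the skew-symmetrizable case in \cite{CL2}, using scattering diagrams. Lee, Li and Schiffler \cite[Section 4]{LLS} then found a short elementary proof that avoids the positivity of Laurent coefficients. Li and Pan \cite{LP} gave a proof by Newton polytopes, and Cao, Keller and Qin \cite{CKQ} described $d$-vectors by divisibility in the upper cluster algebra.

The shortest earlier argument that we know is the one by divisibility (see \cite[Section 5]{CKQ}, and compare \cite[Section 4]{LLS}). If the $k$-th component of $d^{t_0}(x)$ is negative, then $x/x_{k;t_0}$ is Laurent in ${\bf x}_{t_0}$ and in the adjacent clusters. With principal coefficients it is therefore Laurent in every cluster, and one concludes by the irreducibility of $x$. The work in this argument is done by the word ``therefore'', which stands for the theorem of Berenstein, Fomin and Zelevinsky that upper bounds are invariant under mutation \cite[Corollary 1.9]{BFZ}. That theorem strengthens the Laurent phenomenon, and its proof needs a detailed study of upper bounds in rank two.

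We give a proof that needs no such result.

\begin{Theorem}\label{main}
In a skew-symmetrizable cluster algebra with arbitrary coefficients, if the $k$-th component of $d^{t_0}(x)$ is negative, then $x=x_{k;t_0}$. In particular, Conjecture \ref{conj} holds for every skew-symmetric cluster algebra.
\end{Theorem}

The idea is as follows. A negative component makes one initial variable divide a product of the others, in the Laurent ring of any cluster containing $x$. But with principal coefficients the variables of a cluster are pairwise coprime in every such ring, because a common factor would divide a Jacobian which is a unit. We quote only the Laurent phenomenon, which is needed to define $d$-vectors, and two formal facts about coefficients (Proposition \ref{formal}). Upper cluster algebras, positivity and sign-coherence are not used.

Several ingredients are due to others. Coprimality arguments go back to the first proof of the Laurent phenomenon \cite{FZ}. The invariance of the logarithmic volume form is well known; see \cite{GHK,BMRS} for its role in the geometry of cluster algebras. The comparison of units in adjacent Laurent rings, which ends our proof, is taken from Geiss, Leclerc and Schr\"oer \cite[Sections 2--3]{GLS}; there is a related lemma on Laurent monomials in \cite[Section 4]{LLS}. The coprimality statement itself (Proposition \ref{coprime}) also follows from the factoriality theorem of \cite{CKQ}, which rests on \cite{BFZ}. Our contribution is its direct proof by a Jacobian, and the resulting route to Theorem \ref{main}.

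Section 2 fixes notation and recalls the passage to principal coefficients. Section 3 contains the proof.

\section{Preliminaries}

We follow the conventions of \cite{FZ4}. Let $(\mathbb P,\oplus,\cdot)$ be a semifield. Its group ring $\mathbb{ZP}$ is a domain, and we let $\mathcal F$ be the field of rational functions in $n$ variables over the fraction field of $\mathbb{ZP}$. Put $[a]_+=\max(a,0)$.

\begin{Definition}
A {\bf seed} $({\bf x},{\bf y},B)$ consists of a free generating set ${\bf x}=(x_1,\dots,x_n)$ of $\mathcal F$, called its {\bf cluster}, a tuple ${\bf y}\in\mathbb P^n$, and a skew-symmetrizable $n\times n$ integer matrix $B=(b_{ij})$. Its {\bf mutation} in direction $k$ keeps $x_i$ for $i\ne k$ and is otherwise given by
\begin{align*}
x_k'&=\frac{y_k\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}}{(1\oplus y_k)\,x_k},\\
y_k'&=y_k^{-1},\qquad y_i'=y_iy_k^{[b_{ki}]_+}(1\oplus y_k)^{-b_{ki}}\quad(i\ne k),\\
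b_{ij}'&=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+&\text{otherwise.}\end{cases}
\end{align*}
A {\bf cluster pattern} places a seed $({\bf x}_t,{\bf y}_t,B_t)$ at each vertex $t$ of the $n$-regular tree $\mathbb T_n$, so that the ends of an edge labelled $k$ are related by mutation in direction $k$. The entries $x_{i;t}$ of the clusters are the {\bf cluster variables}. They generate the {\bf cluster algebra} over $\mathbb{ZP}$.
\end{Definition}

\begin{Theorem}[Laurent phenomenon, {\cite[Theorem 3.1]{FZ}}]\label{laurent}
Every cluster variable lies in $\mathbb{ZP}[x_{1;s}^{\pm1},\dots,x_{n;s}^{\pm1}]$, for every $s\in\mathbb T_n$.
\end{Theorem}

Fix a vertex $t_0$. The {\bf $d$-vector} of a cluster variable $x$ is $d^{t_0}(x)=(d_1,\dots,d_n)$, where $-d_k$ is the lowest exponent of $x_{k;t_0}$ in the expansion of $x$ in ${\bf x}_{t_0}$. In other words, $-d_k$ is the order of $x$ at $x_{k;t_0}=0$.

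We use capital letters for the pattern with the same matrices $B_t$ and with {\bf principal coefficients} at $t_0$. At each vertex $t$ it has $2n$ algebraically independent variables $X_{1;t},\dots,X_{2n;t}$, which generate the same field over $\mathbb Q$ for all $t$. The last $n$ of them are {\bf frozen}: they do not depend on $t$. It also has a $2n\times n$ matrix $\widetilde B_t=(b^t_{lk})$, obtained from $\widetilde B_{t_0}=\binom{B_{t_0}}{I_n}$ by the mutation rule above. Mutation in direction $k\le n$ replaces $X_{k;t}$ by the variable $X'_{k;t}$ defined by
\begin{equation}\label{exchange}
X_{k;t}X'_{k;t}=M^+_{k;t}+M^-_{k;t},\qquad M^{\pm}_{k;t}=\prod_{l=1}^{2n}X_{l;t}^{[\pm b^t_{lk}]_+}.
\end{equation}
Since $b^t_{kk}=0$, neither monomial involves $X_{k;t}$. Here Theorem \ref{laurent} says that all these variables lie in
\[
L_s:=\mathbb Q[X_{1;s}^{\pm1},\dots,X_{2n;s}^{\pm1}]
\]
for every $s$, and have integer coefficients. The ring $L_s$ is factorial, and its units are the Laurent monomials times nonzero rational numbers.

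\begin{Proposition}\label{formal}
{\rm (i) (\cite[Lemma 3.2]{BFZ})} Mutation preserves the rank of a matrix. Hence the columns of $\widetilde B_t$ are linearly independent.

{\rm (ii) (\cite[Theorem 3.7]{FZ4})} Regard $X_{l;t}$ as a subtraction-free rational function of $X_{1;t_0},\dots,X_{2n;t_0}$. Then
\[
x_{l;t}=\frac{X_{l;t}({\bf x}_{t_0};{\bf y}_{t_0})}{X_{l;t}|_{\mathbb P}(1,\dots,1;{\bf y}_{t_0})},
\]
where the numerator is evaluated in $\mathcal F$ and the denominator in $\mathbb P$.
\end{Proposition}

The reduction to principal coefficients is standard. We include it for completeness.

\begin{Lemma}\label{reduce}
{\rm (i)} $d^{t_0}(x_{l;t})=d^{t_0}(X_{l;t})$.

{\rm (ii)} If $X_{k;t_0}=cX_{l;t}$, where $c$ is a rational multiple of a Laurent monomial in the frozen variables, then $x_{k;t_0}=x_{l;t}$.
\end{Lemma}

\begin{proof}
(i) Write $X_{l;t}$ as a quotient of polynomials with nonnegative coefficients. Substituting elements of $\mathbb P$ for the frozen variables causes no cancellation in either polynomial, so it preserves the order in each initial variable. Now use Proposition \ref{formal} (ii).

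(ii) The rational factor of $c$ and its inverse are integers by Theorem \ref{laurent}, and they are positive since $X_{l;t}$ is subtraction-free. So $c$ is a Laurent monomial, and it cancels in Proposition \ref{formal} (ii).
\end{proof}

\section{The proof of Theorem \ref{main}}

Consider the differential form
\[
\omega_t=\dlog X_{1;t}\wedge\dots\wedge\dlog X_{2n;t},\qquad\text{where }\dlog f=df/f.
\]
By \eqref{exchange}, $\dlog X'_{k;t}+\dlog X_{k;t}$ is a combination of the $dX_{l;t}$ with $l\ne k$. So a mutation only changes the sign of $\omega_t$, and $\omega_t=\pm\omega_s$ for all $s,t$.

\begin{Lemma}\label{key}
Let $p$ be a prime element of $L_s$, and let $\mathcal O=(L_s)_{(p)}$ be its local ring. Let $t$ be a vertex such that all $X_{l;t}$ and $X'_{k;t}$ lie in $\mathcal O$. Then the number of $X_{l;t}$ that lie in $p\mathcal O$ is not two.
\end{Lemma}

\begin{proof}
We drop the index $t$. Suppose, after renumbering, that $X_1,X_2\in p\mathcal O$ and that $X_3,\dots,X_{2n}$ are units of $\mathcal O$. If $b_{21}\ne0$, then one of $M_1^{\pm}$ lies in $p\mathcal O$ and the other is a unit, although their sum $X_1X_1'$ lies in $p\mathcal O$. Hence $b_{21}=0$, and likewise $b_{12}=0$. Thus, for $i=1,2$, the monomials $M_i^\pm$ involve only $X_3,\dots,X_{2n}$, and
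\[
Y_i:=\frac{M_i^+}{M_i^-}\in\mathcal O^\times,\qquad W_i:=\frac{1+Y_i}{X_i}=\frac{X_i'}{M_i^-}\in\mathcal O.
\]
Differentiating $W_i$ gives
\[
dX_i\wedge dW_i=Y_i\;\dlog X_i\wedge\dlog Y_i,\qquad \dlog Y_i=\sum_{l\ge3}b_{li}\,\dlog X_l.
\]
The first two columns of $\widetilde B$ are independent, so they have a nonzero $2\times2$ minor $\Delta$, in some rows $q,r\ge3$. Let $\eta$ be the wedge product of the $\dlog X_l$ with $l\notin\{1,2,q,r\}$. Then
\begin{equation}\label{jacobian}
dX_1\wedge dW_1\wedge dX_2\wedge dW_2\wedge\eta=\pm\Delta Y_1Y_2\,\omega_t=\pm\Delta Y_1Y_2\,\omega_s.
\end{equation}

Expand both ends of \eqref{jacobian} in the differentials $dX_{l;s}$. The coefficient on the right is a unit of $\mathcal O$. Every factor on the left has coefficients in $\mathcal O$, because the derivations $\partial/\partial X_{l;s}$ preserve $\mathcal O$. Moreover $dX_1$ and $dX_2$ are both multiples of $dp$ modulo $p$, since $d(pf)=f\,dp+p\,df$. So the coefficient on the left lies in $p\mathcal O$, a contradiction.
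\end{proof}

\begin{Proposition}\label{coprime}
For all vertices $s$ and $t$, the variables $X_{1;t},\dots,X_{2n;t}$ are pairwise coprime in $L_s$.
\end{Proposition}

\begin{proof}
Fix a prime $p$ of $L_s$ and count the variables at $t$ that it divides. The count is $0$ at $t=s$ and changes by at most $1$ along an edge. By Theorem \ref{laurent} and Lemma \ref{key} it is never $2$. So it is always at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x=x_{l;t}$, and suppose that the $k$-th component $d_k$ of $d^{t_0}(x)$ is negative. Put $Z=X_{l;t}$ and $X_j=X_{j;t_0}$. By Lemma \ref{reduce} (i), every term of the expansion of $Z$ at $t_0$ contains a positive power of $X_k$. Clearing denominators, we get
\[
Z\prod_{j\ne k}X_j^N=X_k\,f(X_1,\dots,X_{2n})
\]
for some $N\geq0$ and some polynomial $f$. Let $s$ be any vertex whose cluster contains $Z$, and read this identity in $L_s$, where $Z$ is a unit. A prime factor of $X_k$ would divide some $X_j$ with $j\ne k$, contrary to Proposition \ref{coprime}. Hence \emph{$X_k$ is a unit of $L_s$ whenever the cluster at $s$ contains $Z$.}

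Taking $s=t$ gives
\[
X_k=c\,X_{1;t}^{a_1}\cdots X_{n;t}^{a_n},
\]
with $a_j\in\mathbb Z$ and $c$ as in Lemma \ref{reduce} (ii). Next let $s$ be the neighbour of $t$ in a direction $j\ne l$. Then $X_k$, $c$ and the $X_{i;t}$ with $i\ne j$ are units of $L_s$. But $X_{j;t}=(M^+_{j;t}+M^-_{j;t})/X_{j;s}$ is not a unit, since the $j$-th column of $\widetilde B_t$ is nonzero. So $a_j=0$ for all $j\ne l$, that is, $X_k=cZ^{a_l}$.

Comparing orders at $X_k=0$ gives $1=a_l\cdot(-d_k)$, whence $a_l=1$. By Lemma \ref{reduce} (ii), $x=x_{k;t_0}$.
\end{proof}

The two remarks below are not needed for the proof.

\begin{Remark}
Proposition \ref{coprime} fails without coefficients. For the quiver $1\to2\leftarrow3$, the variables $(1+x_2)/x_1$ and $(1+x_2)/x_3$ belong to one cluster. The two relevant columns are then equal, so no nonzero minor $\Delta$ exists.
\end{Remark}

\begin{Remark}
Lemma \ref{key} does not use Theorem \ref{laurent}. In fact it also yields the inclusion $X_{l;t}\in L_s$ on which Proposition \ref{coprime} rests. Since $L_s$ is the intersection of the rings $\mathcal O$, it suffices to show, by induction on the distance from $s$, that all $X_{l;t}$ and $X'_{k;t}$ lie in $\mathcal O$ and that at most one $X_{l;t}$ is a nonunit. This is clear at $s$.

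Assume it at $t$, drop the index $t$, and let $t'$ be the neighbour in direction $j$. The only variable whose membership in $\mathcal O$ is in doubt is $X'_{i;t'}$, when $i\neq j$ and $X_i$ is a nonunit. If $b_{ij}=0$, it equals $X'_i$. Otherwise let $\varepsilon$ be the sign of $b_{ij}$. The ratios $Y_k=M_k^+/M_k^-$ satisfy
\[
Y_j^{\varepsilon}\in X_i\mathcal O,\qquad Y_{i;t'}=Y_i(1+Y_j^\varepsilon)^{-b_{ji}},
\]
the second by \cite[Proposition 3.9]{FZ4}. Hence $1+Y_{i;t'}\equiv1+Y_i\equiv0$ modulo $X_i\mathcal O$, and $X'_{i;t'}=M^-_{i;t'}(1+Y_{i;t'})/X_i\in\mathcal O$. Finally, there are at most two nonunits at $t'$, and Lemma \ref{key} excludes two.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BMRS} A. Benito, G. Muller, J. Rajchgot and K. E. Smith, Singularities of locally acyclic cluster algebras, Algebra Number Theory 9 (2015), 913--936.

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, Duke Math. J. 126 (2005), 1--52.

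\bibitem{CCS} P. Caldero, F. Chapoton and R. Schiffler, Quivers with relations and cluster tilted algebras, Algebr. Represent. Theory 9 (2006), 359--376.

\bibitem{CK} P. Caldero and B. Keller, From triangulated categories to cluster algebras II, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 983--1009.

\bibitem{CKQ} P. Cao, B. Keller and F. Qin, The valuation pairing on an upper cluster algebra, arXiv:2204.09576.

\bibitem{CL1} P. Cao and F. Li, Positivity of denominator vectors of cluster algebras, arXiv:1712.06975.

\bibitem{CL2} P. Cao and F. Li, The enough $g$-pairs property and denominator vectors of cluster algebras, Math. Ann. 377 (2020), 1547--1572.

\bibitem{CP} C. Ceballos and V. Pilaud, Denominator vectors and compatibility degrees in cluster algebras of finite type, Trans. Amer. Math. Soc. 367 (2015), 1421--1439.

\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, Cluster algebras and triangulated surfaces I: Cluster complexes, Acta Math. 201 (2008), 83--146.

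\bibitem{FZ} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem{FZ4} S. Fomin and A. Zelevinsky, Cluster algebras IV: Coefficients, Compos. Math. 143 (2007), 112--164.

\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, Factorial cluster algebras, Doc. Math. 18 (2013), 249--274.

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, Birational geometry of cluster algebras, Algebr. Geom. 2 (2015), 137--175.

\bibitem{LLS} K. Lee, L. Li and R. Schiffler, Newton polytopes of rank 3 cluster variables, Algebr. Comb. 3 (2020), 1293--1330.

\bibitem{LS} K. Lee and R. Schiffler, Positivity for cluster algebras, Ann. of Math. 182 (2015), 73--125.

\bibitem{LP} F. Li and J. Pan, Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes, arXiv:2201.01440.

\end{thebibliography}

\end{document}
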